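\documentclass{amsart}
\usepackage{amssymb,enumerate,booktabs}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{convention}[theorem]{Convention}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\FI}{\mathsf{FI}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\Homz}[1]{\mathrm{Hom}_{\Z}(#1,\Z)}
\newcommand{\Homq}[1]{\mathrm{Hom}_{\Z}(#1,\Q)}
\newcommand{\Extz}[1]{\mathrm{Ext}^1_{\Z}(#1,\Z)}
\newcommand{\std}{\mathrm{std}}
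\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\hur}{\mathrm{hur}}
\newcommand{\St}{\mathrm{St}}

\title{Optimal stable ranges for homotopy groups of configuration spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the optimal range of representation stability for the rational homotopy groups of configuration spaces of $1$-connected manifolds, in every degree $i\geq 2$ and every dimension $d\geq 3$. Integrally, and for any fundamental group, we prove that the derived duals of $\pi_i$ are generated as $\FI$-modules in degree at most $\max(\lfloor\frac{i-1}{d-2}\rfloor+2,4)$. This halves the slope of the best previous bound, and spheres attain it in infinitely many degrees. We also show that the ranks of these groups are polynomial in the number of points as soon as there are three points.
\end{abstract}

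\maketitle
\tableofcontents

\section{Introduction}

For a manifold $M$, write $F_k(M)$ for the space of injections of $[k]=\{1,\ldots,k\}$ into $M$, and $C_k(M)=F_k(M)/\fS_k$ for its quotient by the symmetric group. These spaces have the same higher homotopy groups. Kupers and Miller \cite{KM} discovered that these groups are representation stable as $k$ grows. The aim of this paper is to find the point at which stability begins.

\begin{convention}
Manifolds are connected topological manifolds without boundary, of dimension $d\geq 3$. When we require $M$ to be $1$-connected, we also require its homology groups to be finitely generated. We always take $i\geq 2$, and define integers $m$ and $e$ by
\[i-1=m(d-2)+e,\qquad 0\leq e\leq d-3.\]
\end{convention}

\subsection{Known stable ranges}

Forgetting points makes the duals of the groups $\pi_i(F_k(M))$ into $\FI$-modules, that is, functors on the category of finite sets and injections \cite{CEF}. We denote them by $\Homz{\pi_iF(M)}$, and so on. For $1$-connected $M$, Theorem 1.2 of \cite{KM} gives the range $k\geq 4(i-1)$ for representation stability of $\Homq{\pi_iF(M)}$, and Theorem 1.3 of \cite{KM} says that $\Homz{\pi_iF(M)}$ and $\Extz{\pi_iF(M)}$ are finitely generated. Other fundamental groups were studied in \cite{KM} and by Casto \cite{Cas}.

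The best integral bounds so far are due to Gu\`es. Let $t_p(V)$ be the top degree of the $p$th $\FI$-homology of $V$, so that $t_0$ is the degree of generation and $t_1$ controls the relations. Theorem 1 of \cite{Gu} says that for every $M$ both integral modules satisfy
\begin{equation}\label{eqgues}
t_0\leq 2m+2\qquad\text{and}\qquad t_1\leq 2m+3.
\end{equation}
The general results of \cite{CMNR} and \cite{Bah} convert such bounds into ranges, linear in $i$, for multiplicities and for polynomial growth. For the cohomology of $F_k(\R^d)$ the exact onset of stability was found by Hersh and Reiner \cite{HR}.

\subsection{The optimal range for rational homotopy groups}

Set
\[R(i,d)=2m+\min(e,2),\]
except in the following small cases, where $R(i,d)$ is given by the table.
\begin{center}
\begin{tabular}{@{}lcccc@{}}\toprule
 & $m=0$ & $(m,e)=(1,0)$ & $(m,e)=(1,1)$ & $(m,e)=(2,0)$\\ \midrule
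$d$ even & 2 & 4 & 3 & 4\\
$d$ odd & 2 & 3 & 4 & 6\\ \bottomrule
\end{tabular}
\end{center}
Let $M_d$ be the connected sum of the manifolds $S^j\times S^{d-j}$ for $2\leq j\leq d-2$, with $M_3=S^3$.

\begin{theorem}\label{thmrange}
If $M$ is $1$-connected, then $\Homq{\pi_i(C_k(M))}$ is uniformly representation stable with range $k\geq R(i,d)$. This is optimal for every pair $(i,d)$: the statement with range $k\geq R(i,d)-1$ is false for $M=M_d$, and when $e=0$ it is false for every $1$-connected $M$.
\end{theorem}

For instance, if $i\geq 4$ the optimal range is $k\geq 2(i-1)$ in dimension $3$ and $k\geq i-1$ in dimension $4$. For non-compact $M$ the range $k\geq 2(i-1)$ is stated in \cite{KM}. Theorem \ref{thmrange} gives that range for all $1$-connected $M$ unless $d=3$ and $i=2,3$. In those two cases the correct values are $3$ and $6$, even for $\R^3$.

\subsection{Generators and relations}

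Our second main theorem improves \eqref{eqgues}. It needs no hypothesis on the fundamental group and no finiteness hypothesis.

\begin{theorem}\label{thmint}
Let $m'=\lfloor\frac{i-2}{d-2}\rfloor$. For every $M$ and every $p\geq 0$ we have
\begin{align*}
t_p\big(\Homz{\pi_iF(M)}\big)&\leq p+\max(m+2,4),\\
t_p\big(\Extz{\pi_iF(M)}\big)&\leq p+\max(m'+2,4).
\end{align*}
For $M=S^d$, in any dimension $d\geq3$, each of these is an equality for all $p$ for infinitely many $i$.
\end{theorem}

The rank of $\pi_i(C_k(M_d))$ grows like $k^{m+1}$, so one might hope that $m+1$ is the true degree of generation. For $m\geq 3$ this is correct over $\Q$, but over $\Z$ it fails for an arithmetic reason. Call an integer $m\geq 3$ \emph{exceptional} if $d$ is odd and $m$ is a prime power, or if $d$ is even and $m$ is twice a prime power.

\begin{theorem}\label{thmgen}
Let $M$ be $1$-connected.
\begin{enumerate}[(i)]
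\item The module $\Homq{\pi_iF(M)}$ has $t_p\leq p+4$ for all $p\geq 1$. If $m\geq 3$ it has $t_0\leq m+1$, with equality for $M=M_d$.
\item Suppose that $m\geq 3$ and $e=0$. If $m$ is not exceptional, then $\Homz{\pi_iF(M)}$ has $t_0=m+1$. If $m$ is exceptional, then $\Homz{\pi_iF(S^d)}$ has $t_0=m+2$.
\end{enumerate}
\end{theorem}

For example, if $i\geq 4$ then $\Homz{\pi_iF(S^3)}$ has $t_0=i+1$ when $i-1$ is a prime power, and $t_0=i$ otherwise. When $m\geq 3$ and $e>0$, the best bound on $t_0(\Homz{\pi_iF(M)})$ is either $m+1$ or $m+2$. We do not determine which of the two it is for each such pair $(i,d)$.

\subsection{Splitting beyond three points}

The geometric input to all of these theorems is the following.

\begin{theorem}\label{thmsplit}
For every $M$ and every $k\geq 3$, the map $\Omega F_{k+1}(M)\to\Omega F_k(M)$ has a homotopy section. Consequently
\[\Omega F_k(M)\simeq \Omega F_3(M)\times\prod_{j=3}^{k-1}\Omega\big(M\setminus\{j\text{ points}\}\big).\]
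\end{theorem}

Such decompositions are classical when a section exists before looping, for instance for non-compact manifolds and for manifolds with a nowhere vanishing vector field \cite{FN,Le,CG}. Spheres were treated by Fadell \cite{Fa}, and the rational loop space homology for closed manifolds by F\'elix and Thomas \cite{FT}. The point here is that three points suffice for every manifold. This replaces the linear range for polynomial growth by a constant.

\begin{corollary}\label{corpoly}
There are abelian groups $N_0,\ldots,N_m$, depending on $M$ and $i$, such that for all $k\geq 3$
\[\pi_i(C_k(M))\cong\pi_i(C_3(M))\oplus\bigoplus_{r=0}^m N_r^{\oplus\left(\binom{k-1}{r+1}-\binom{2}{r+1}\right)}.\]
In particular, if $M$ is $1$-connected and $\mathbb F$ is a field, then $\dim_{\mathbb F}\pi_i(C_k(M))\otimes\mathbb F$ agrees for all $k\geq 3$ with a polynomial of degree at most $m+1$.
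\end{corollary}

The number $3$ cannot be lowered, see Example \ref{exsphere}.

\subsection{Organization of the paper}

Section \ref{secFI} contains the algebra of $\FI$-modules that we need. In Section \ref{sectop} we study punctured manifolds and prove Theorem \ref{thmsplit}. In Section \ref{secmain} we prove the bounds of Theorem \ref{thmint}, then Theorem \ref{thmrange}, and then Theorem \ref{thmgen}(i). Section \ref{secex} treats spheres, which completes the proofs of Theorems \ref{thmint} and \ref{thmgen}, and comments on other fundamental groups.

\section{$\FI$-modules and cubes}\label{secFI}

In this section we recall $\FI$-homology and explain how to read off the onset of representation stability from a shift.

\subsection{$\FI$-homology}

A \emph{cube} $C$ on a finite set $Q$ is a functor from the poset of subsets of $Q$ to abelian groups. Its Koszul complex has $\bigoplus_{|T|=|Q|-p}C_T$ in degree $p$, and its differential is the alternating sum of the maps $C_T\to C_{T\cup t}$. We write $H_p(Q;C)$ for the homology. A short exact sequence of cubes gives a long exact sequence in homology.

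We call $C$ \emph{split} if $C_T=\bigoplus_{S\subset T}C'_S$, with the evident inclusions as structure maps. In that case $H_0(Q;C)=C'_Q$ and the higher homology vanishes, because $C'_S$ contributes the augmented chain complex of a simplex with vertex set $Q\setminus S$. A tensor product of split cubes is split.

An $\FI$-module $V$ restricts to a cube on $[n]$. We set
\[H_p(V)_n=H_p([n];V),\qquad t_p(V)=\sup\{n\mid H_p(V)_n\neq0\}.\]
By Section 5.1 of \cite{CE}, the $H_p$ are the left derived functors of $H_0$. The module $V$ is generated in degree $\leq n$ if and only if $t_0(V)\leq n$.

\subsection{Multiplicities}

We now work over $\Q$. Let $V_\mu$ be the irreducible representation associated with a partition $\mu$. For $k\geq|\lambda|+\lambda_1$, let $V(\lambda)_k=V_{(k-|\lambda|,\lambda_1,\lambda_2,\ldots)}$. For smaller $k$ its multiplicity in any representation is declared to be zero. We write $\std_k$ for the kernel of the sum map $\Q^k\to\Q$.

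\begin{definition}[\cite{CF}]
An $\FI$-module $V$ is \emph{uniformly representation stable with range $k\geq R$} if, for $k\geq R$, the map $V_k\to V_{k+1}$ is injective, its image generates $V_{k+1}$ under $\fS_{k+1}$, and the multiplicity of each $V(\lambda)_k$ in $V_k$ does not depend on $k$.
\end{definition}

The second condition says that $t_0(V)\leq R$. For a representation $Z$ of $\fS_n$, let $I(Z)$ be the $\FI$-module with $I(Z)_k=\mathrm{Ind}_{\fS_n\times\fS_{k-n}}^{\fS_k}Z\boxtimes\Q$. Sums of such modules are called \emph{induced}. Let $\rho(Z)$ be the largest first row of an irreducible constituent of $Z$, with $\rho(0)=0$. By Pieri's rule, $\rho(Z)\geq j$ if and only if $Z$ has non-zero $\fS_j$-invariants, for $1\leq j\leq n$.

The shift of $V$ is given by $(\Sigma V)_S=V_{S\sqcup *}$. Sorting subsets according to whether they contain $*$ gives $\Sigma I(Z)\cong I(Z)\oplus I(\mathrm{Res}_{\fS_{n-1}}Z)$, and the natural map $I(Z)\to\Sigma I(Z)$ is the inclusion of the first summand. The next proof uses Nagpal's method of resolving a module by shifts \cite{Na}. Its last step is a case of Church's monotonicity \cite{Ch}.

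\begin{proposition}\label{propmult}
Let $V$ be an $\FI$-module of finite-dimensional rational vector spaces with $H_1(\Sigma^3V)=0$ and $t_0(\Sigma^3V)\leq n$. Let $Z=H_0(\Sigma^3V)_n$.
\begin{enumerate}[(i)]
\item The maps $V_k\to V_{k+1}$ are injective for $k\geq3$.
\item The multiplicities in $V_k$ are constant for $k\geq\max(3,\,2n-2,\,n+\rho(Z))$.
\item If $Z\neq0$, they are not constant for $k\geq n+\rho(Z)-1$.
\item If $n=2$ and $\rho(Z)\leq1$, then $t_0(V)\leq3$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $Y=\Sigma^3V$. Equivariant sections of the maps $Y_j\to H_0(Y)_j$ give a surjection $\bigoplus_jI(H_0(Y)_j)\to Y$. Its kernel has $H_0=0$, since $H_1(Y)=0$, and so it vanishes. Thus $Y$ is induced.

Let $V'$ be the cokernel of the natural map $V\to Y$. Applying $\Sigma^3$ to this map gives the natural map $Y\to\Sigma^3Y$, up to the automorphism of the target that exchanges the two added triples. Hence $V_k\to Y_k$ is injective for $k\geq3$, which proves (i). Moreover $\Sigma^3V'$ is induced and generated in degree $\leq n-1$. By induction on $n$, starting from the case $\Sigma^3V=0$, there are virtual representations $Z_j$ of $\fS_j$ with
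\begin{equation}\label{eqvirtual}
[V_k]=[I(Z)_k]+\sum_{j<n}[I(Z_j)_k]\qquad\text{for all }k\geq3.
\end{equation}

By Pieri's rule, $V(\lambda)_k$ occurs once in $I(V_\mu)_k$ if $\mu_1\geq\lambda_1\geq\mu_2\geq\lambda_2\geq\cdots$ and $k\geq|\lambda|+\mu_1$, and otherwise it does not occur. These conditions force $|\lambda|\leq|\mu|$, so the multiplicities in $I(V_\mu)_k$ are constant for $k\geq|\mu|+\mu_1$. This proves (ii). For (iii), choose $V_\mu\subset Z$ with $\mu_1=\rho(Z)$. For large $k$, the representation $V(\mu)_k$ occurs in the first term of \eqref{eqvirtual} and in no other. It is not defined for $k=n+\mu_1-1$.

In the situation of (iv), $Y$ is a sum of modules $k\mapsto\Lambda^j\Q^k$ with $j\leq2$. In degrees $k\geq3$ it therefore has a finite filtration with quotients $k\mapsto\Lambda^j\std_k=V(1^j)_k$, $j\leq 2$. These are irreducible in each degree and have injective transition maps. Intersect this filtration with $V$. Each resulting quotient is either zero, or equals $\Lambda^j\std_k$ from some degree $k_0\geq3$ on and vanishes before. By (ii) every $k_0$ is $3$, so each quotient is generated in degree $3$.
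\end{proof}

\section{Punctured manifolds}\label{sectop}

In this section we describe the fibers of the Fadell--Neuwirth bundles $F_{k+1}(M)\to F_k(M)$ of \cite{FN}, and show that these bundles split after looping when $k\geq3$.

\subsection{Base points}

Fix a closed ball $D$ in a chart of $M$, and let $W$ be the complement of its interior $\mathring D$. We take all punctures and all base configurations in $\mathring D$. Since $d\geq3$, the spaces $F_k(\mathring D)$ and $D\setminus T$, for finite $T\subset \mathring D$, are $1$-connected. So the homotopy groups at different such base points are canonically identified. This makes $S\mapsto\pi_i(F_S(M))$ a contravariant functor on $\FI$, where $F_S(M)$ is the space of injections $S\to M$.

Up to homotopy, $M$ is obtained from $M\setminus T$ by attaching $d$-cells. By induction over the Fadell--Neuwirth bundles, $F_k(M)\to M^k$ is therefore an isomorphism on $\pi_j$ for $j\leq d-2$.

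\subsection{Wedge decompositions}

Orient $D$. Let $x_t\in\pi_{d-1}(D\setminus T)$ be the class of a small sphere around $t\in T$, and let $\omega$ be the class of $\partial D$. We use the same names for their images in other spaces.

\begin{lemma}\label{lemwedge}
We have $\sum_{t\in T}x_t=\omega$, and filling in the puncture $t$ sends $x_t$ to $0$ and preserves the other $x_s$. For any $q\in T$, the inclusion of $W$ and the classes $x_t$ define a homotopy equivalence
\[W\vee\bigvee_{t\in T\setminus q}S^{d-1}\longrightarrow M\setminus T.\]
Under it, filling in $t\neq q$ corresponds to collapsing the sphere indexed by $t$.
\end{lemma}

\begin{proof}
The first assertion can be checked in $\pi_{d-1}(D\setminus T)\cong H_{d-1}(D\setminus T)$. It shows that $\partial D\vee\bigvee_{T\setminus q}S^{d-1}\to D\setminus T$ is a homology isomorphism of $1$-connected spaces. Now glue on $W$ along $\partial D$.
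\end{proof}

For a connected space $X$ and a finite set $T$, let $N_T(X)\subset\pi_i(X\vee\bigvee_TS^{d-1})$ be the intersection of the kernels of the maps that collapse one of the spheres. Write $N_r(X)$ when $T=[r]$, and abbreviate $N_r=N_r(W)$.

\begin{lemma}\label{lemcross}
We have $\pi_i(X\vee\bigvee_TS^{d-1})=\bigoplus_{S\subset T}N_S(X)$, and the collapse maps are the projections. The group $N_r(X)$ vanishes if $i\leq r(d-2)$, and it is free abelian if $i=r(d-2)+1$.
\end{lemma}

\begin{proof}
The collapse maps give commuting idempotents, and these give the decomposition. Let $r\geq1$. The homotopy fiber of the retraction $X\vee\bigvee_rS^{d-1}\to X$ is $\bigvee_r\Sigma Y$, where $Y=S^{d-2}\wedge(\Omega X)_+$, compatibly with the collapse maps. As $Y$ is connected, the Hilton--Milnor theorem \cite[Chapter XI]{Wh} writes $\pi_i(\bigvee_r\Sigma Y)$ as a sum of groups $\pi_i(\Sigma Y^{\wedge j})$, one for each basic product of length $j$ in $r$ letters. The summand of a basic product in which exactly the letters of $S$ occur lies in $N_S(X)$. So $N_r(X)$ is the sum over the products in which every letter occurs, and these have $j\geq r$. Finally, $\Sigma Y^{\wedge j}$ is $j(d-2)$-connected, and its next homotopy group is the free abelian group $H_0((\Omega X)^j)$.
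\end{proof}

\subsection{The splitting}

The idea is that the obstruction to adding a point can be localized near the first point, where a second puncture detects it.

\begin{proof}[Proof of Theorem \ref{thmsplit}]
For $k\geq2$ consider the space
\[\{(q,y)\in F_k(M)\times M\mid y\neq q_2,\ldots,q_k\}\]
over $F_k(M)$, with the section $y=q_1$. It represents the pullback of the tangent microbundle of $M$ along $q\mapsto q_1$. By Kister's theorem \cite{Ki}, it contains an open neighborhood of the section that is an $\R^d$-bundle, and this bundle is unique up to isomorphism. Removing the section leaves a bundle $E_k\to F_k(M)$ with fiber $\R^d\setminus0\simeq S^{d-1}$, contained in $F_{k+1}(M)$. By uniqueness, $E_k$ is isomorphic to the pullback of $E_2$.

Let $Q_k=\{q_1,\ldots,q_k\}$ be the base configuration, and let
\[\epsilon_k\colon\Omega F_k(M)\to S^{d-1}\qquad\text{and}\qquad\partial_k\colon\Omega F_k(M)\to M\setminus Q_k\]
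be the connecting maps of $E_k$ and of $F_{k+1}(M)$. On fibers, the inclusion of $E_k$ is freely homotopic to $x_{q_1}$, for a suitable orientation. By naturality $\partial_k\simeq x_{q_1}\circ\epsilon_k$.

The composite of $\partial_2$ with $\Omega F_3(M)\to\Omega F_2(M)$ is null-homotopic, since these are consecutive maps in a fiber sequence. By Lemma \ref{lemwedge} with $q=q_2$, the map $x_{q_1}\colon S^{d-1}\to M\setminus Q_2$ is the inclusion of a wedge summand, so it has a homotopy retraction. Hence $\epsilon_2$ becomes null-homotopic on $\Omega F_3(M)$.

For $k\geq3$ the map $\epsilon_k$ factors as $\Omega F_k(M)\to\Omega F_3(M)\to\Omega F_2(M)\to S^{d-1}$. So $\epsilon_k$ is null-homotopic, and then so is $\partial_k$. The homotopy fiber of $\partial_k$ is $\Omega F_{k+1}(M)$, which is therefore equivalent to $\Omega F_k(M)\times\Omega(M\setminus Q_k)$ over $\Omega F_k(M)$.
\end{proof}

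In particular, for $|T|\geq3$ we have a split exact sequence of abelian groups
\begin{equation}\label{eqses}
0\to\pi_i(M\setminus T)\to\pi_i(F_{T\sqcup*}(M))\to\pi_i(F_T(M))\to0.
\end{equation}
The two maps are natural in $T$. We do not claim this of the splitting.

\begin{proof}[Proof of Corollary \ref{corpoly}]
By Lemmas \ref{lemwedge} and \ref{lemcross}, $\pi_i(M\setminus Q_j)$ is the sum of $\binom{j-1}{r}$ copies of $N_r$ for $0\leq r\leq m$. Now use \eqref{eqses} and $\sum_{j=3}^{k-1}\binom{j-1}{r}=\binom{k-1}{r+1}-\binom{2}{r+1}$. If $M$ is $1$-connected, all these groups are finitely generated by Serre's theorem.
\end{proof}

\section{The proofs of the main theorems}\label{secmain}

In this section we compute the $\FI$-homology of the dual homotopy groups. The first subsection applies to any manifold and any kind of dual. The other two are rational.

\subsection{The integral bounds}

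Let $\Phi$ be a contravariant additive functor from abelian groups to abelian groups, and put $V=\Phi(\pi_iF(M))$. For $Q\subset\mathring D$ with $s$ elements, let $B$ be the cube $B_T=\Phi(\pi_i(M\setminus T))$ on $Q$. Write $h_p(s)=H_p(Q;B)$, which up to isomorphism depends only on $s$. Fix also a set $P\subset\mathring D$ of three points.

At the level of spaces, passing from configurations to punctures is a standard step in embedding calculus \cite{GW}, and the estimate \eqref{eqgues} comes from the connectivity of the resulting cubes. Theorem \ref{thmsplit} lets us make this step directly on homotopy groups.

\begin{lemma}\label{lemcompare}
\begin{enumerate}[(i)]
\item If $p\leq n-5$, then $H_p(V)_n\cong h_p(n-1)$.
\item We have $H_p(\Sigma^3V)=0$ for $p\geq1$, and $H_0(\Sigma^3V)_n\cong\Phi(N_{n-1}(M\setminus P))$ for $n\geq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $[n]=Q\sqcup*$. The Koszul complex of $V$ on $[n]$ is the mapping cone of the map of Koszul complexes on $Q$ induced by $V_T\to V_{T\sqcup*}$. The composite
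\begin{equation}\label{eqrow}
V_T\to V_{T\sqcup*}\to B_T
\end{equation}
is zero, so this cone maps to the Koszul complex of $B$. Let $K$ be the cone of the latter map, and filter it by $|T|$. The filtration quotients are sums of the complexes \eqref{eqrow}, with $B_T$ in degree $n-1-|T|$ and the other two terms in the next two degrees up. For $|T|\geq3$ these are acyclic, because \eqref{eqses} is split and $\Phi$ is additive. For $|T|\leq2$ they lie in degrees $\geq n-3$. So $H_j(K)=0$ for $j\leq n-4$, which proves (i).

For (ii), repeat the argument with $P\sqcup T$ in place of $T$. Now all the complexes \eqref{eqrow} are acyclic, so $H_p(\Sigma^3V)_n$ is the homology of the cube $T\mapsto\Phi(\pi_i(M\setminus(P\sqcup T)))$ on $Q$. This cube is split by Lemmas \ref{lemwedge} and \ref{lemcross}.
\end{proof}

Let $|Q|=s+1$ and $q\in Q$. By Lemma \ref{lemwedge} we may regard $N_s$ as a subgroup of $\pi_i(M\setminus Q)$. Filling in $q$ defines a homomorphism
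\[f\colon N_s\to\pi_i(M\setminus(Q\setminus q)).\]

\begin{lemma}\label{lemles}
For $p\geq2$ we have $h_p(s+1)\cong h_{p-1}(s)$, and there is an exact sequence
\[0\to h_1(s+1)\to h_0(s)\to\Phi(N_s)\to h_0(s+1)\to0.\]
Moreover $h_0(s+1)$ is the cokernel of $\Phi(f)$.
\end{lemma}

\begin{proof}
The terms with $q\in T$ form a subcomplex of the Koszul complex of $B$ on $Q$. It is the Koszul complex of a split cube on $Q\setminus q$, so its homology is $\Phi(N_s)$ in degree $0$. The quotient is the Koszul complex of $B$ on $Q\setminus q$, shifted up by one. Take the long exact sequence, and note that the connecting map $h_0(s)\to\Phi(N_s)$ is induced by $\pm\Phi(f)$.
\end{proof}

\begin{theorem}\label{thmadditive}
Suppose that $\Phi(N_r)=0$ for all $r>c$. Then $t_p(V)\leq p+\max(c+2,4)$ for all $p\geq0$. If $c\geq3$, then $H_p(V)_{p+c+2}\cong h_p(p+c+1)\cong h_0(c+1)$ for all $p\geq0$.
\end{theorem}

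\begin{proof}
By Lemma \ref{lemles}, $h_0(s)=0$ for $s\geq c+2$. The same lemma gives injections $h_p(s+p)\to h_0(s)$, which are isomorphisms when $s>c$. If $n-p\geq5$, then Lemma \ref{lemcompare}(i) identifies $H_p(V)_n$ with $h_p(n-1)$. Both claims follow on taking $s=n-p-1$.
\end{proof}

By Lemma \ref{lemcross} we may take $c=m$ for any $\Phi$. For $\Phi=\Extz{-}$ we may take $c=m'$, because $r>m'$ means $i\leq r(d-2)+1$, and then $N_r$ is free. This proves the inequalities of Theorem \ref{thmint}.

\subsection{The rational range}

For the rest of Section \ref{secmain}, let $M$ be $1$-connected and $\Phi=\Homq{-}$. By Lemmas \ref{lemcross} and \ref{lemcompare}(ii), Proposition \ref{propmult} applies to $V$ with $n=m+1$. So we must find the $\fS_n$-representation $Z=H_0(\Sigma^3V)_n$.

We use the graded Lie algebras $\pi_*(\Omega X)\otimes\Q$, in which the classes $x_t$ and $\omega$ have degree $d-2$. Recall that a wedge of $1$-connected spaces corresponds to a free product $*$ of Lie algebras, and a wedge of spheres to a free Lie algebra $\bL$; see \cite{FHT}. We write $U$ for the enveloping algebra and $\Sym$ for the free graded-commutative algebra. Let $\mf l=\pi_*(\Omega M)\otimes\Q$.

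\begin{proposition}\label{proptop}
Let $m\geq1$ and $n=m+1$. There is an isomorphism of $\fS_n$-representations
\[Z\cong\cL\otimes\Sym(\mf l\otimes\std_n)_e,\]
where the subscript denotes the part of degree $e$. Here $\cL$ is a representation whose restriction to $\fS_m$ is the multilinear part of $\bL(x_1,\ldots,x_m)$. If $m=1$, then $\cL=\sgn^{\otimes d}$.
\end{proposition}

\begin{proof}
Let $\mf g=\pi_*(\Omega F_{P\sqcup[n]}(M))\otimes\Q$. Let $\mf b\subset\mf g$ be the intersection of the kernels of the $n$ maps that forget a point of $[n]$. This is an $\fS_n$-invariant ideal. The representation $Z$ is dual, hence isomorphic, to $\mf b_{i-1}$.

By \eqref{eqses} and Lemma \ref{lemwedge}, the kernel of forgetting $n$ is $\mf l'*\bL(x_1,\ldots,x_m)$, where $\mf l'=\pi_*(\Omega(M\setminus P))\otimes\Q$. On this kernel, forgetting $t\leq m$ is the quotient map that kills $x_t$. The ideal generated by the $x_t$ is the free Lie algebra on $\bigoplus_tU\mf l'\cdot x_t$, and $\mf b$ is spanned by the brackets in which every index $t$ occurs. In degrees below $(m+1)(d-2)$ each index occurs exactly once, and only the part of $\mf l'$ of degree $\leq d-3$ is involved. In those degrees $\mf l'=\mf l$. Putting $\cL=\mf b_{m(d-2)}$, we get
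\begin{equation}\label{eqb}
\mf b_{i-1}\cong\cL\otimes\big((U\mf l)^{\otimes m}\big)_e,
\end{equation}
where the $t$th tensor factor acts on $x_t$. The class $x_t$ is represented by the point $n$ moving around the point $t$, so $\fS_m$ permutes the $x_t$. If $m=1$, exchanging the two points acts on $x_1$ by the degree $(-1)^d$ of the antipodal map. Thus $\cL$ is as described.

It remains to find the action of all of $\fS_n$. In degrees $\leq d-3$ we have $\mf g=\mf l^{P\sqcup[n]}$. Write $\alpha_s$ for $\alpha\in\mf l$ placed in the coordinate $s$, so that $\mf l'$ is the coordinate $n$. We claim that if $\gamma\in\mf g_a$, with $1\leq a\leq d-3$, has equal coordinates at $t$ and $n$, then $[\gamma,x_t]=0$.

To see this, let $E\to F_{P\sqcup[m]}(M)$ be the bundle from the proof of Theorem \ref{thmsplit} in which the point $n$ is near the point $t$. Its projection is an isomorphism on $\pi_{a+1}$, and the positions of $t$ and $n$ are homotopic maps $E\to M$. So $\gamma$ comes from a class in $\pi_{a+1}(E)\otimes\Q$, while $x_t$ comes from the fiber. Their Whitehead product vanishes in the base, so it comes from $\pi_{a+d-1}(S^{d-1})\otimes\Q$. This group is zero because $0<a<d-2$.

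The claim gives the following relations, which are among the infinitesimal braid relations of Cohen and Gitler \cite{CG}:
\[[\alpha_s,x_t]=0\quad(s\neq t,n),\qquad[\alpha_t,x_t]=-[\alpha_n,x_t].\]
Consider the $\fS_n$-equivariant action map $U(\mf l^n)_e\otimes\cL\to\mf b_{i-1}$. By the relations, $\alpha_s$ acts on \eqref{eqb}, for $s\leq m$, by right multiplication in the $s$th factor, up to sign. So the restriction of the action map to $U(\mf l^m)_e\otimes\cL$ is bijective. The relations also show that the diagonal copy of $\mf l$ in $\mf l^n$ kills every $x_t$, and hence kills $\cL$. So the action map factors through
\[\big(U(\mf l^n)\otimes_{U\mf l}\Q\big)_e\otimes\cL.\]
Both $\mf l^m$ and $\mf l\otimes\std_n$ are complements of the diagonal. By the Poincar\'e--Birkhoff--Witt theorem, the first identifies $U(\mf l^n)\otimes_{U\mf l}\Q$ with $U(\mf l^m)$, so the factored map is an isomorphism. The second identifies it equivariantly with $\Sym(\mf l\otimes\std_n)$.
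\end{proof}

\begin{lemma}\label{lemrho}
We have $\rho(\cL)=m-1$, with the following exceptions. If $m=2$ and $d$ is odd, then $\rho(\cL)=3$. If $m=1$, then $\rho(\cL)$ is $2$ for $d$ even and $1$ for $d$ odd.
\end{lemma}

\begin{proof}
The case $m=1$ is clear. The brackets $[\cdots[[x_m,x_{\sigma(1)}],x_{\sigma(2)}]\cdots,x_{\sigma(m-1)}]$ with $\sigma\in\fS_{m-1}$ form a basis of $\cL$. So $\cL$ has $\fS_{m-1}$-invariants. Its $\fS_m$-coinvariants are the weight $m$ part of the free graded Lie algebra on one generator of degree $d-2$. For $m\geq2$ this vanishes unless $m=2$ and $d$ is odd. In that case $\cL$ is one-dimensional and a transposition acts trivially, so $\cL$ is the trivial representation of $\fS_3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmrange}]
For $M=M_d$, the Hurewicz map shows that $\mf l_a\neq0$ for $1\leq a\leq d-3$, and that $\dim\mf l_1\geq2$ if $d\geq4$.

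If $m=0$, then $V_k=\Homq{\pi_i(M)}\otimes\Q^k$. This is stable with range $k\geq2$, and for $M_d$ it is not stable with range $k\geq1$.

Let $m\geq1$. We claim that $n+\rho(Z)\leq R(i,d)$, and that $Z\neq0$ and equality holds if $M=M_d$ or $e=0$.

If $e=0$, then $Z\cong\cL$ and the claim is Lemma \ref{lemrho}.

If $e=1$, then $Z\cong\cL\otimes\std_n\otimes\mf l_1$. Suppose that $\mf l_1\neq0$. The restriction of $\std_n$ to $\fS_m$ is the permutation representation, so $(\cL\otimes\std_n)^{\fS_m}\cong\cL^{\fS_{m-1}}\neq0$. Hence $\rho(Z)\geq m$. We have $\rho(Z)=m+1$ if and only if $\std_n$ occurs in $\cL$. This is impossible for $m\geq3$ by Lemma \ref{lemrho}, and for $m=2$ by dimension. For $m=1$ it happens exactly when $d$ is odd. This proves the claim for $e=1$.

If $e\geq2$, the inequality is just $\rho(Z)\leq n$. For $M_d$, choose linearly independent classes in $\mf l_1$ and $\mf l_{e-1}$, and a non-zero class in $\mf l_e$. They show that $\Sym(\mf l\otimes\std_n)_e$ contains $\std_n\otimes\std_n$ and $\std_n$. Between them, these contain every irreducible representation whose first row is at least $n-2$. Since $\rho(\cL)\geq n-2$, the representation $Z$ contains the trivial one, and $\rho(Z)=n$. This finishes the proof of the claim.

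We have $R(i,d)\geq\max(3,2m)$. So Proposition \ref{propmult}(i) and (ii) give injectivity and constant multiplicities for $k\geq R(i,d)$, and part (iii) gives optimality. It remains to see that $t_0(V)\leq R(i,d)$. If $R(i,d)\geq4$, then $R(i,d)\geq\max(m+2,4)$ and Theorem \ref{thmadditive} applies. If $R(i,d)=3$, then $n=2$ and $\rho(Z)\leq1$, so Proposition \ref{propmult}(iv) applies.
\end{proof}

\subsection{Rational generators and relations}

Let $\mf w=\pi_*(\Omega W)\otimes\Q$, let $\mf i\subset\mf w$ be the ideal generated by $\omega$, and let $\mf a=\mf w/\mf i$. We use two theorems of Halperin and Lemaire on inert cell attachments, applied to $M=W\cup_\omega e^d$. First, if $W\to M$ is surjective on rational homotopy groups, then $\mf i$ is a free Lie algebra and $\mf i/[\mf i,\mf i]$ is the free $U\mf a$-module on $\omega$ \cite[Th\'eor\`eme 1.1]{HL}. Second, this surjectivity holds if $M$ is closed and the algebra $H^*(M;\Q)$ is not generated by one element \cite[Th\'eor\`eme 5.1]{HL}.

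\begin{lemma}\label{leminert}
The Lie algebra $\mf i$ is free, and the annihilator $J\subset U\mf a$ of the generator $\omega$ of $\mf i/[\mf i,\mf i]$ has dimension at most $1$.
\end{lemma}

\begin{proof}
If $M$ is not compact, its cohomology vanishes in degrees $\geq d$ with any coefficients. So the $(d-1)$-connected map $W\to M$ has a homotopy section, by obstruction theory, and the first theorem applies. By the second theorem, we are left with closed $M$ whose rational cohomology has one generator.

If $M$ is a rational homology sphere, then $\mf w=0$ and $J=\Q$. Otherwise $H^*(M;\Q)=\Q[y]/(y^{b+1})$ with $|y|$ even and $b\geq2$, and $H^*(W;\Q)=\Q[y]/(y^b)$. The minimal model of $W$ has two generators, of degrees $|y|$ and $d-1$. So $\mf w$ has a basis consisting of an element $u$ of odd degree and an element of even degree $d-2$. We may take the latter to be $\omega$, because $\omega=0$ would make $M$ rationally equivalent to $W\vee S^d$ and force $y^b=0$. Then $\mf i=\Q\omega$ is free, $U\mf a$ is the exterior algebra on $u$, and $J=\Q u$.
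\end{proof}

\begin{proposition}\label{propvanish}
We have $h_p(s)=0$ for $1\leq p\leq s-4$.
\end{proposition}

\begin{proof}
Let $|Q|=s$. For non-empty $T\subset Q$ put $\mf g_T=\pi_*(\Omega(M\setminus T))\otimes\Q$. For any $q\in T$ this is $\mf w*\bL(x_t\mid t\in T\setminus q)$. Killing all the $x_t$ gives surjections $\mf g_T\to\mf a$, compatible with filling in punctures. The value of a cube at $\emptyset$ does not affect $H_p$ for $p\leq s-2$, so we may set $\mf g_\emptyset=\mf a$. A constant cube has no homology in positive degrees. It therefore suffices to prove the vanishing for the dual of $\mf k_T=\ker(\mf g_T\to\mf a)$. All duals here are taken degreewise.

Let $T\neq\emptyset$. Shapiro's lemma identifies the Lie algebra homology of $\mf k_T$ with $H_*(\mf g_T;U\mf a)$. The Mayer--Vietoris sequence of the free product then gives
\[H_2(\mf k_T)=H_2(\mf i)=0,\qquad H_1(\mf k_T)=U\mf a/J\cdot\omega\ \oplus\bigoplus_{t\in T\setminus q}U\mf a\cdot x_t.\]
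A positively graded Lie algebra with $H_2=0$ is free, so $\mf k_T$ is free. As $\omega=\sum_tx_t$, its abelianization $A_T$ is the cokernel of the diagonal map $J\to(U\mf a)^T$, naturally in $T$. We put $A_\emptyset=0$. The lower central series of $\mf k_T$ is finite in each degree, and its quotients are the weight $j$ parts $\bL^j(A_T)$ of the free Lie algebra on $A_T$. So it suffices to prove the vanishing for the cubes $\bL^j(A)^*$ with $j\geq1$.

Let $C_T$ be the chain complex $J\to(U\mf a)^T$, placed in homological degrees $1$ and $0$. Its homology is $A_T$ if $T\neq\emptyset$, while $C_\emptyset=J[1]$. Over $\Q$, the functor $\bL^j$ on chain complexes is a natural summand of the $j$th tensor power, so it commutes with homology. Dualizing $\bL^j(C_T)$, we obtain an exact sequence of cubes
\[0\to\bL^j(A)^*\to I^0\to\cdots\to I^j\to Y\to0.\]
Here $Y_\emptyset=\bL^j(J[1])^*$, and $Y_T=0$ for $T\neq\emptyset$. The duals of the two terms of $C$ are split cubes. So each $I^a$ is a summand of a split cube, and has no homology in positive degrees. It follows that
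\[H_p(Q;\bL^j(A)^*)\cong H_{p+j+1}(Q;Y)\qquad\text{for }p\geq1.\]
The homology of $Y$ lies in degree $s$. Since $\dim J\leq1$, we have $Y=0$ for $j\geq3$. So the left side can be non-zero only if $p=s-j-1\geq s-3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmgen}(i)]
By Lemma \ref{lemcompare}(i) and Proposition \ref{propvanish}, $H_p(V)_n=0$ for $1\leq p\leq n-5$. That is, $t_p(V)\leq p+4$ for $p\geq1$. Let $m\geq3$. Theorem \ref{thmadditive} gives $t_0(V)\leq m+2$ and $H_0(V)_{m+2}\cong H_1(V)_{m+3}$, and we have just seen that the latter group vanishes.

Finally, suppose that $Z\neq0$, as is the case for $M_d$. Then $\dim V_k$ grows like $k^{m+1}$ by \eqref{eqvirtual}. A module generated in degree $\leq m$ has dimension $O(k^m)$, so $t_0(V)\geq m+1$.
\end{proof}

\section{Examples and complements}\label{secex}

In this section we show that spheres attain the integral bounds, and we restate those bounds in the presence of a fundamental group.

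\subsection{Spheres}

We begin with the small constants in our statements.

\begin{example}\label{exsphere}
Let $d$ be even and $i=d-1$. We have $F_2(S^d)\simeq S^d$, and $F_3(S^d)$ is homotopy equivalent to the unit tangent bundle of $S^d$. So $\pi_i(F_k(S^d))$ is zero for $k\leq2$ and is $\Z/2$ for $k=3$. By Corollary \ref{corpoly} its rank is $k(k-3)/2$ for $k\geq3$, and this formula fails at $k=2$. The ranks for $k=3,4,5$ are $0,2,5$. So the rational dual has a generator in degree $4$, and its $H_1$ in degree $5$ is the non-zero kernel of a map $\Q^{10}\to\Q^5$. Thus the constant $4$ in Theorems \ref{thmint} and \ref{thmgen}(i) cannot be lowered.
\end{example}

Now let $M=S^d$, so that $W$ is contractible. Let $m\geq3$ and $i=m(d-2)+1$. By Hilton's theorem, $N_m$ is free abelian on the multilinear basic products of $x_1,\ldots,x_m$. By Lemma \ref{lemwedge}, the map $f$ of Lemma \ref{lemles} is
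\[f\colon N_m\to\Pi:=\pi_i\Big(\bigvee_{m-1}S^{d-1}\Big),\qquad f(w)=-\sum_{t<m}w|_{x_m=x_t}.\]
Indeed, it is induced by the substitution $x_m\mapsto-(x_1+\cdots+x_{m-1})$, and $w$ is linear in $x_m$.

We regard brackets as Samelson products. The Hurewicz map $\hur$ of the loop space takes them to graded commutators in the tensor algebra $\Z\langle x_1,x_2,\ldots\rangle$, whose generators are primitive of degree $d-2$. We will use the following observation. Suppose that $z$ is an integral combination of brackets in each of which the letter $x_s$ occurs exactly once. By antisymmetry and the Jacobi identity, $z$ is a combination of brackets $[\cdots[[x_s,x_a],x_b]\cdots]$. The coefficient of such a bracket is the coefficient of $x_sx_ax_b\cdots$ in $\hur(z)$. So if an integer divides $\hur(z)$, it divides $z$ in the span of these brackets. Put
\[\St_m=\sum_{\sigma\in\fS_m}\sgn(\sigma)\,x_{\sigma(1)}\cdots x_{\sigma(m)}.\]
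The next lemma is a variant of Jacobson's formula for $\ell$th powers in characteristic $\ell$.

\begin{lemma}\label{lemst}
Let $\ell$ be a prime. There is a $w\in N_m$ with $\hur(w)\equiv\St_m\pmod\ell$ if and only if $d$ is odd and $m$ is a power of $\ell$, or $d$ is even and $m/2$ is a power of $\ell$.
\end{lemma}

\begin{proof}
Modulo $\ell$, the image of $N_m$ consists exactly of the multilinear primitive elements. To see this, take such a primitive element and subtract the element of $\hur(N_m)$ that has the same coefficients on the monomials beginning with $x_1$. Suppose the difference is not zero, and choose a monomial $ux_1v$ in it with $u$ as short as possible. Then $u$ is not empty. In every other shuffle of $u$ and $x_1v$ the letter $x_1$ occurs earlier. So $u\otimes x_1v$ has a non-zero coefficient in the coproduct, a contradiction.

Up to sign, the coefficients of the reduced coproduct of $\St_m$ are the sums $\sum_\tau\sgn(\tau)^{d+1}$ over the $(a,m-a)$-shuffles $\tau$, for $0<a<m$. If $d$ is odd this sum is $\binom ma$, and these all vanish modulo $\ell$ exactly when $m$ is a power of $\ell$. If $d$ is even it is the Gaussian binomial coefficient at $-1$. That is $0$ if $m$ is even and $a$ is odd, and $\binom{\lfloor m/2\rfloor}{\lfloor a/2\rfloor}$ otherwise. For odd $m$, the value at $a=1$ is $1$. For even $m$, the values all vanish modulo $\ell$ exactly when $m/2$ is a power of $\ell$.
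\end{proof}

\begin{proposition}\label{propsphere}
Let $M=S^d$ and $m\geq3$.
\begin{enumerate}[(i)]
\item If $i=m(d-2)+1$ and $\Phi=\Homz{-}$, then $h_0(m+1)\neq0$ if and only if $m$ is exceptional.
\item If $i=m(d-2)+2$, $\Phi=\Extz{-}$, and $m$ is a power of $2$, then $h_0(m+1)\neq0$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (i), Lemma \ref{lemles} identifies $h_0(m+1)$ with the cokernel of $\Homz{f}$. This is non-zero if and only if there are a prime $\ell$ and an element $w\in N_m\setminus\ell N_m$ such that $f(w)$ is divisible by $\ell$ modulo torsion.

Given such a $w$, we have $\hur(f(w))\equiv0\pmod\ell$. The terms $\hur(w)|_{x_m=x_t}$ have different multidegrees, so each of them vanishes modulo $\ell$. This says that, modulo $\ell$, the coefficients of $\hur(w)$ change sign when the letters $x_t$ and $x_m$ are exchanged. These transpositions generate $\fS_m$, so $\hur(w)$ is congruent to a multiple of $\St_m$. The multiple is non-zero by the observation above. By Lemma \ref{lemst}, $m$ is exceptional.

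Conversely, if $m$ is exceptional, choose $\ell$ and $w$ with $\hur(w)\equiv\St_m\pmod\ell$. Then $w\notin\ell N_m$, and $\hur(w|_{x_m=x_t})\equiv0$ for each $t<m$. Since $m\geq3$, some letter occurs exactly once in $w|_{x_m=x_t}$. So this element is divisible by $\ell$, and $f(w)\in\ell\,\Pi$.

For (ii), take the element $w$ just constructed, with $\ell=2$. It lies in degree $i-1$. Let $\eta\colon S^i\to S^{i-1}$ be the Hopf map. This is a suspension, so precomposition with it is additive. The element $w\circ\eta$ is killed by all the collapse maps, so it lies in the group $N_m$ in degree $i$. It has order at most $2$. It is non-zero by Hilton's theorem, because some basic product has an odd coefficient in $w$. On the other hand $f(w\circ\eta)=f(w)\circ\eta=0$, since $f(w)$ is divisible by $2$. So $f$ is not injective on torsion subgroups. For finitely generated groups, $\Extz{-}$ is the Pontryagin dual of the torsion subgroup. Hence $\Extz{f}$ is not surjective.
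\end{proof}

\begin{proof}[End of the proofs of Theorems \ref{thmint} and \ref{thmgen}]
Powers of $2$ greater than $2$ are exceptional in every dimension. By Proposition \ref{propsphere} and Theorem \ref{thmadditive}, the sphere therefore attains the first bound of Theorem \ref{thmint} for $i=2^a(d-2)+1$ and the second for $i=2^a(d-2)+2$, whenever $a\geq2$. The same two results give the last sentence of Theorem \ref{thmgen}(ii).

Now let $M$ be any $1$-connected manifold, let $e=0$, and suppose that $m\geq3$ is not exceptional. Collapsing $W$ gives compatible maps $M\setminus T\to S^d\setminus T$. By the proof of Lemma \ref{lemcross}, they induce an isomorphism on $N_m$ in the degree $i=m(d-2)+1$. By Lemma \ref{lemles}, the group $h_0(m+1)$ for $M$ is then a quotient of the one for $S^d$, which is zero. So $t_0\leq m+1$ by Theorem \ref{thmadditive}. Equality holds because $Z\cong\cL$ is non-zero, so that the ranks grow like $k^{m+1}$.
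\end{proof}

\begin{remark}
These calculations are close in spirit to the work of Berrick, Cohen, Wong and Wu \cite{BCWW}. They relate the homotopy groups of $S^2$ to the braids on $S^2$ that become trivial when any strand is deleted.
\end{remark}

\subsection{Other fundamental groups}

Let $G=\pi_1(M)$, and let $\FI(G)$ be the category of free $G$-sets with finitely many orbits and equivariant injections. As in \cite{KM,Cas,Gu}, the universal covers of the spaces $F_k(M)$ form a contravariant functor on $\FI(G)$. So the dual homotopy groups are $\FI(G)$-modules. A lift of $D$ to the universal cover of $M$ identifies their restrictions along $S\mapsto G\times S$ with the $\FI$-modules studied above.

\begin{corollary}
For any group $G$, the bounds of Theorem \ref{thmint} hold for $\FI(G)$-homology.
\end{corollary}

\begin{proof}
Restriction to $\FI$ is exact, and it takes a representable module to a sum of representable modules. It commutes with $H_0$, because every morphism of $\FI(G)$ is an isomorphism followed by the inclusion of a union of orbits. So it commutes with all the derived functors $H_p$.
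\end{proof}

\end{document}
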